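# Distortion of exotic Lagrangian tori

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study how far the intrinsic distance on a Lagrangian torus must be from the ambient one, given its Hamiltonian isotopy class. We prove that every torus in the class of Vianna's torus $T_{a,b,c}\subset\mathbb{CP}^2$, with $a\le b\le c$, has distortion at least $\sqrt c/10$. All these tori are Lagrangian isotopic to the Clifford torus, so the Lagrangian analogue of Gromov's distortion question has a negative answer for purely symplectic reasons. No bound on curvature or area is assumed. For a parametrized version of distortion, we obtain the same answer in $\mathbb C^n$ for every $n\ge3$. The proof bounds the area of a holomorphic disk from below by means of a suitable map from the torus to the circle.

**Contents.** I. Introduction and main results · II. The general estimate · III. Tori of dimension two · IV. Degenerating sequences

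## I. Introduction and main results

Exotic Lagrangian tori are usually told apart by counting holomorphic disks, and much less is known about their shape in a given Riemannian metric. Lee, Oh and Vianna [LOV] asked how Vianna's tori behave in the Fubini–Study metric as their complexity grows. They showed that the tori need not become dense. In the other direction, Chassé [Ch] proved a finiteness theorem for Hamiltonian isotopy classes of exact Lagrangian submanifolds, and of monotone ones under topological assumptions. It requires two uniform bounds: one on the second fundamental form, and one comparing intrinsic and ambient distances.

Our aim is to show that the second bound alone already excludes all but finitely many of Vianna's tori, and to say how fast it fails. However it is placed in $\mathbb{CP}^2$, a very exotic torus comes close to touching itself. Bounded distortion gives no smooth compactness, so the argument has to allow for unbounded curvature and for arbitrarily thin necks.

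### I.a. Notation and definitions

Throughout, $(M,\omega)$ is either a closed connected symplectic manifold or $\mathbb C^n$. It carries a compatible almost complex structure $J$, standard in the case of $\mathbb C^n$, and the metric $\omega(\cdot,J\cdot)$. On $\mathbb{CP}^2$ we use the Fubini–Study structure in which a line has area $\pi$. Submanifolds are smooth, embedded, closed and connected.

**Distortion.** Let $d_M$ be the distance on $M$, and let $d_L$ be the length distance on a submanifold $L$. The *distortion* of $L$ is
$$\delta(L):=\sup_{x\ne y\in L}\frac{d_L(x,y)}{d_M(x,y)}.$$
For an embedding $f$ of the flat torus $\mathbb T^n=\mathbb R^n/\mathbb Z^n$ into $M$, the *parametrized distortion* is
$$K(f):=\operatorname{Lip}(f)\operatorname{Lip}(f^{-1})\ge1,$$
where the image carries $d_M$. We always have $\delta(f(\mathbb T^n))\le K(f)$. When $n=1$, equality holds for constant-speed parametrizations, so both quantities extend the distortion of a knot.

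**Disk classes.** A Lagrangian torus $L$ is *monotone with constant* $A>0$ if $\omega=\frac A2\mu$ on $\pi_2(M,L)$, where $\mu$ is the Maslov index. As $L$ is orientable, $\mu$ is even. Every disk with boundary on $L$ thus has symplectic area in $A\mathbb Z$.

For $\beta\in\pi_2(M,L)$ with $\mu(\beta)=2$, let $n_\beta$ be the algebraic count of holomorphic disks in the class $\beta$ through a generic point of $L$, for a generic almost complex structure. Set
$$\mathcal D(L):=\{\partial\beta\mid \mu(\beta)=2,\ n_\beta\neq0\}\subset H_1(L;\mathbb Z).$$
We use two standard facts about this finite set (see [Gr85, Au15, Vi]).

- **(D1)** If $\varphi$ is a Hamiltonian diffeomorphism, then $\mathcal D(\varphi(L))=\varphi_*\mathcal D(L)$.
- **(D2)** Each nonzero element of $\mathcal D(L)$ is the boundary class of a $J$-holomorphic disk of area $A$.

Property (D2) holds for our fixed $J$, generic or not, by Gromov compactness. Indeed, $A$ is the least positive area, so a limit of such disks has a single nonconstant component. That component is a disk because the boundary class is nonzero.

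When $\mathcal D(L)\neq\varnothing$, its *lattice width* is
$$w(L):=\min_{0\ne\theta\in H^1(L;\mathbb Z)}\ \max_{v,v'\in\mathcal D(L)}\theta(v-v').$$

**Exotic tori.** A *Markov triple* is a solution of $a^2+b^2+c^2=3abc$ in positive integers $a\le b\le c$. There are infinitely many, and the entries of each are pairwise coprime. We rely on the following two results.

- **(V)** (Vianna [Vi, Section 4].) For each Markov triple there is a monotone torus $T_{a,b,c}\subset\mathbb{CP}^2$, Lagrangian isotopic to the Clifford torus, for which the convex hull of $\mathcal D(T_{a,b,c})$ is a triangle with sides of affine lengths $a,b,c$. This means that its sides are $a$, $b$ and $c$ times primitive lattice vectors.
- **(Au)** (Auroux [Au15, Theorem 1].) For each $k\ge0$ there is a monotone torus $T_k\subset\mathbb C^3$ for which $\mathcal D(T_k)$ has $k+2$ elements.

A line in $\mathbb{CP}^2$ has Maslov index $6$, so the constant of $T_{a,b,c}$ is $A=\pi/3$. For $n\ge3$, we write $T_k^n\subset\mathbb C^n$ for the monotone product of $T_k$ with $n-3$ round circles.

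### I.b. Gromov's question for Lagrangian tori

In 1983, Gromov [Gr83] asked whether every knot type in $\mathbb R^3$ has a representative of distortion less than $100$. Pardon [Pa] showed that no universal bound exists: the $(p,q)$ torus knot has distortion at least $\min\{p,q\}/160$. Gromov and Guth [GG] found another proof using branched covers. Both arguments detect topological knotting, and hence say nothing about the following analogue.

**Question.** *Given $M$, is there a constant $C$ such that every Hamiltonian isotopy class of Lagrangian tori in $M$ has a representative of distortion at most $C$?*

We have not seen the question printed in this form. For $M=\mathbb{CP}^2$, it is a precise version of the problem raised in [LOV]. Our main result answers it.

**Theorem A.** *Let $L\subset\mathbb{CP}^2$ be Hamiltonian isotopic to $T_{a,b,c}$. There are points $x,y\in L$ with*
$$d_L(x,y)>\frac{\pi}{12}\qquad\text{and}\qquad d_{\mathbb{CP}^2}(x,y)\le\sqrt{\frac{2\pi}{c}}.$$
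*In particular, $\delta(L)>\sqrt c/10$.*

In the terminology of [Ch], $L$ is *$\varepsilon$-tame* if $d_M\ge\varepsilon\min\{1,d_L\}$ on $L\times L$. Evaluating this inequality at the two points above gives an explicit finiteness statement.

**Corollary 1.** *If the class of $T_{a,b,c}$ contains an $\varepsilon$-tame torus, then $c<100/\varepsilon^2$.*

In higher dimensions, we treat the parametrized distortion.

**Theorem B.** *Let $n\ge3$, and let $f:\mathbb T^n\to\mathbb C^n$ be an embedding whose image is Hamiltonian isotopic to $T^n_k$. Then $K(f)\ge\frac12k^{1/4}$.*

*Remark 1.* We do not know whether Theorem B remains true with $\delta$ in place of $K$, nor whether the exponents in the two theorems are optimal.

The proof of Theorem A has four steps.

1. A map $\Theta:L\to\mathbb R/\mathbb Z$ divides $L$ into four cyclically arranged pieces. If opposite pieces are at distance $\rho$ in $M$, a disk whose boundary has degree $N$ under $\Theta$ has area at least $|N|\rho^2$.
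2. For every homotopically nontrivial $\Theta$, some holomorphic disk of area $\pi/3$ has $|N|\ge c/6$. Two opposite pieces are therefore close in $M$.
3. Cutting $L$ along its shortest essential loop produces a map $\Theta$ whose opposite pieces are far apart in $L$, unless $H_1(L;\mathbb Z)$ is generated by short loops.
4. Short loops bound disks of zero symplectic area. They cannot generate, since $\pi/3$ is not a period of $\omega$.

### I.c. Structure of the paper

Section II contains the area estimate, which is valid in all dimensions, and the proof of Theorem B. In Section III we turn to two-dimensional tori, where the map $\Theta$ can be built from the induced metric alone, and we prove Theorem A. Two computations are left to the end of that section. Section IV exhibits tori of bounded distortion with a collapsing loop, which explains why the proof has to select one direction in $H^1(L;\mathbb Z)$.

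## II. The general estimate

Let $L\subset M$ be a submanifold, and let $\Theta:L\to\mathbb R/\mathbb Z$ be a continuous map whose class $\theta\in H^1(L;\mathbb Z)$ is nonzero. Such a map is onto. Writing $|\cdot|$ for the distance to $0$ in $\mathbb R/\mathbb Z$, we define
$$\operatorname{gap}(\Theta):=\min\Big\{d_M(x,y)\ \Big|\ x,y\in L,\ |\Theta(x)-\Theta(y)|\ge\tfrac14\Big\}.$$
By compactness, the minimum is attained and positive.

**Theorem 1.** *Let $L$ be a monotone Lagrangian torus with constant $A$. For every $\Theta$ as above and every $v\in\mathcal D(L)$,*
$$|\theta(v)|\operatorname{gap}(\Theta)^2\le A.$$

*Remark 2.* The metric argument below goes back to Besicovitch [Be]. Buhovsky, Entov and Polterovich [BEP] used holomorphic disks to bound the Poisson bracket of two functions adapted to four sets. Entov, Ganor and Membrez [EGM] applied this to the four pieces cut out of a Lagrangian submanifold by a map to the circle. Theorem 1 is a Riemannian form of their estimate. The corresponding restrictions on the flux of Vianna's tori are studied in [STV].

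### II.a. A version of Besicovitch's lemma

**Lemma 1.** *Every smooth map $u:(\mathbb D,\partial\mathbb D)\to(M,L)$ satisfies*
$$|\theta([\partial u])|\operatorname{gap}(\Theta)^2\le\operatorname{Area}(u).$$

*Proof.* Put $\rho=\operatorname{gap}(\Theta)$ and $X_j=\Theta^{-1}([\frac j4,\frac{j+1}4])$ for $j=0,1,2,3$. Then $d_M(X_0,X_2)\ge\rho$ and $d_M(X_1,X_3)\ge\rho$. Consider the $1$-Lipschitz functions
$$F=\min\{\rho,d_M(\cdot,X_0)\},\qquad G=\min\{\rho,d_M(\cdot,X_1)\},$$
and the map $\Phi=(F,G)$ from $M$ to the square $Q=[0,\rho]^2$. It sends $X_j$ into the side $S_j$, where
$$S_0=\{0\}\times[0,\rho],\quad S_1=[0,\rho]\times\{0\},\quad S_2=\{\rho\}\times[0,\rho],\quad S_3=[0,\rho]\times\{\rho\}.$$

Let $\sigma:\mathbb R/\mathbb Z\to\partial Q$ be the counterclockwise constant-speed parametrization sending $[\frac j4,\frac{j+1}4]$ onto $S_j$. For each $x\in L$, the points $\Phi(x)$ and $\sigma(\Theta(x))$ lie on a common side. The linear homotopy between $\Phi|_L$ and $\sigma\circ\Theta$ therefore stays in $\partial Q$.

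It follows that $\Phi\circ u|_{\partial\mathbb D}$ winds $\theta([\partial u])$ times around each interior point of $Q$. The degree formula for the Lipschitz map $\Phi\circ u$ gives
$$\theta([\partial u])\,\rho^2=\int_{\mathbb D}d(F\circ u)\wedge d(G\circ u).$$
At almost every point of $\mathbb D$, both $|d(F\circ u)(\xi)|$ and $|d(G\circ u)(\xi)|$ are at most $|du(\xi)|$ for all tangent vectors $\xi$. By Hadamard's inequality, the absolute value of the integrand is at most the area element of $u$. ∎

### II.b. Proofs of Theorem 1 and Theorem B

*Proof of Theorem 1.* We may assume that $v\ne0$. By (D2), $v$ is the boundary class of a $J$-holomorphic disk of symplectic area $A$. Its Riemannian area is also $A$, and Lemma 1 applies. ∎

*Proof of Theorem B.* Let $L=f(\mathbb T^n)$ have constant $A$, and identify $H_1(L;\mathbb Z)$ with $\mathbb Z^n$ through $f$.

The images of the $n$ coordinate circles have length at most $\operatorname{Lip}(f)$. By the isoperimetric inequality in $\mathbb C^n$, each encloses a symplectic area of absolute value at most $\operatorname{Lip}(f)^2/4\pi$. These areas lie in $A\mathbb Z$. They do not all vanish, because the circles generate $H_1(L;\mathbb Z)$ and $L$ bounds a disk of area $A$. Hence
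$$A\le\frac{\operatorname{Lip}(f)^2}{4\pi}.$$

Let $\Theta_i$ be the $i$-th coordinate of $f^{-1}$. Then $\operatorname{gap}(\Theta_i)\ge1/(4\operatorname{Lip}(f^{-1}))$. Theorem 1 now yields
$$\mathcal D(L)\subset[-N,N]^n,\qquad N:=\frac4\pi K(f)^2.$$

For a product almost complex structure, the disks on $T_k^n$ in a class $(\beta,0)$ are the disks on $T_k$ in the class $\beta$, paired with constant maps. Thus $\mathcal D(T^n_k)$ contains $\mathcal D(T_k)\times\{0\}$. By (Au), this set has $k+2$ elements, all in the affine plane $\{\mu=2\}\subset H_1(T_k;\mathbb R)$.

By (D1), the cube $[-N,N]^n$ therefore contains $k+2$ lattice points of some affine plane. That plane projects injectively to a coordinate plane, so
$$k+2\le(2N+1)^2\le\Big(\frac8\pi+1\Big)^2K(f)^4\le16K(f)^4.\qquad∎$$

## III. Tori of dimension two

In Theorem B, the parametrization supplied maps to the circle with controlled Lipschitz constants. A bound on $\delta$ supplies none, and we must construct one. We prove the following general statement, of which Theorem A is a special case.

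**Theorem 2.** *Suppose that $\dim M=4$, and let $A>0$ not belong to $\omega(H_2(M;\mathbb Z))$. There is a constant $\ell=\ell(M,\omega,J,A)>0$ with the following property. Every monotone torus $L$ with constant $A$ and with $w(L)>0$ contains points $x,y$ such that*
$$d_L(x,y)>\frac\ell8\qquad\text{and}\qquad d_M(x,y)\le\sqrt{\frac{2A}{w(L)}}.$$
*In particular, $w(L)\le128A\,\ell^{-2}\delta(L)^2$.*

The hypothesis on $A$ holds for all monotone tori in $\mathbb{CP}^2$, in the monotone $S^2\times S^2$ and in $\mathbb C^2$. The constant $\ell$ is that of the next lemma, which is proved in Subsection III.c.

**Lemma 2.** *For every $A>0$ there is $\ell>0$ such that each piecewise smooth loop in $M$ of length at most $\ell$ bounds a disk $u$ with $|\omega(u)|<A$. For $M=\mathbb{CP}^2$ and $A=\pi/3$, one can take $\ell=2\pi/3$.*

### III.a. Finding a good map to the circle

The dimension of $L$ enters only through the following proposition. Its proof is a classical cutting argument from systolic geometry.

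**Proposition 1.** *Let $L$ be a Riemannian two-torus. There is $h>0$ such that*

1. *some $\frac1h$-Lipschitz map $\Theta:L\to\mathbb R/\mathbb Z$ has nonzero class;*
2. *$H_1(L;\mathbb Z)$ is generated by two piecewise smooth loops of length at most $2h$.*

*Proof.* Let $\alpha$ be a shortest noncontractible loop, and let $s$ be its length. It is a simple closed geodesic, and it does not separate the torus. Cutting along it gives a compact cylinder $Z$ with boundary circles $\alpha_0$ and $\alpha_1$. Set $h=d_Z(\alpha_0,\alpha_1)$.

The function $\min\{1,d_Z(\cdot,\alpha_0)/h\}$ equals $0$ on $\alpha_0$ and $1$ on $\alpha_1$. It descends to a continuous map $\Theta:L\to\mathbb R/\mathbb Z$. This map is locally $\frac1h$-Lipschitz, and hence $\frac1h$-Lipschitz for $d_L$.

Take a shortest path in $Z$ from $\alpha_0$ to $\alpha_1$, and close it up in $L$ by the shorter arc of $\alpha$. The resulting loop $\alpha'$ has length at most $h+s/2$, and $\theta([\alpha'])=1$. In particular, it is noncontractible, so $s\le h+s/2$. Thus $s\le2h$, and both loops have length at most $2h$.

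Finally, the kernel of $\theta$ has rank one and contains the primitive class $[\alpha]$. Since $\theta([\alpha'])=1$, the two classes generate $H_1(L;\mathbb Z)$. ∎

*Proof of Theorem 2.* Apply Proposition 1 to the induced metric on $L$, and let $\alpha,\alpha'$ be the two generating loops. We claim that
$$2h>\ell.\tag{1}$$

Suppose not. By Lemma 2, the two loops bound disks $u,u'$ in $M$ whose symplectic areas are smaller than $A$ in absolute value. These areas lie in $A\mathbb Z$, so they vanish.

Since $\mathcal D(L)\neq\varnothing$, there is a disk class $\beta$ of area $A$. Write $\partial\beta=m[\alpha]+m'[\alpha']$. The class
$$\beta-m[u]-m'[u']\in H_2(M,L;\mathbb Z)$$
has zero boundary, so it comes from $H_2(M;\mathbb Z)$. Its area is $A$, contrary to the hypothesis. This proves (1).

Now choose $x,y\in L$ realizing $\operatorname{gap}(\Theta)$. Since $|\Theta(x)-\Theta(y)|\ge\frac14$, the Lipschitz bound and (1) give
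$$d_L(x,y)\ge\frac h4>\frac\ell8.$$
By the definition of the lattice width, some $v\in\mathcal D(L)$ has $|\theta(v)|\ge w(L)/2$. Theorem 1 then gives
$$d_M(x,y)^2=\operatorname{gap}(\Theta)^2\le\frac{2A}{w(L)}.\qquad∎$$

### III.b. Proof of Theorem A

We have no control over which class $\theta$ Proposition 1 selects. What makes Vianna's tori suitable is that their triangles are wide in every lattice direction.

**Lemma 3.** *For every Markov triple, $w(T_{a,b,c})\ge c/3$.*

We postpone the proof to the next subsection. By (D1), the same bound holds for every $L$ in the Hamiltonian isotopy class of $T_{a,b,c}$.

The periods of $\omega$ on $\mathbb{CP}^2$ form the group $\pi\mathbb Z$, which does not contain $A=\pi/3$. Theorem 2 thus applies with $\ell=2\pi/3$. It gives points with $d_L(x,y)>\pi/12$ and $d_{\mathbb{CP}^2}(x,y)^2\le2\pi/c$. Therefore
$$\delta(L)>\sqrt{\frac{\pi c}{288}}>\frac{\sqrt c}{10},$$
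which proves Theorem A. ∎

Lemma 3 also restricts the possible limits of these tori, without any assumption on lengths.

**Corollary 2.** *Let $f_j:\mathbb T^2\to\mathbb{CP}^2$ be embeddings whose images are Hamiltonian isotopic to Vianna tori with pairwise distinct Markov triples. If $f_j$ converges uniformly to a map $f$, then $f$ is not injective.*

*Proof.* Let $\Theta_j$ be the first coordinate of $f_j^{-1}$. The largest entry $c_j$ of the $j$-th triple tends to infinity. By Theorem 1 and Lemma 3, $\operatorname{gap}(\Theta_j)^2\le2\pi/c_j\to0$.

We thus find $p_j,q_j\in\mathbb T^2$ whose first coordinates are at least $\frac14$ apart, and whose images under $f_j$ are at a distance tending to zero. Along a subsequence they converge to distinct points $p,q$, and $f(p)=f(q)$. ∎

### III.c. Proofs of the technical lemmas

*Proof of Lemma 2.* A loop of length at most $\ell$ lies in the ball of radius $\ell/2$ about any of its points. For small $\ell$, the radial primitive of $\omega$ on this ball has norm at most $C\ell$, with $C$ independent of the center. Coning off the loop gives a disk with $|\omega(u)|\le C\ell^2$, which proves the first assertion.

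In $\mathbb{CP}^2$, use polar coordinates $(0,\frac\pi2)\times S^3$ about a point of the loop. Let $\eta$ be the standard contact form on $S^3$, with period $2\pi$ on the Hopf fibers, and let $g_0$ be the round metric restricted to $\ker\eta$. The metric and a primitive of $\omega$ are
$$dr^2+\sin^2r\;g_0+\sin^2r\cos^2r\;\eta^2,\qquad\lambda=\tfrac12\sin^2r\;\eta.$$
Hence $|\lambda|=\frac12\tan r$.

If the loop has length $l\le2\pi/3$ and is parametrized by arc length $t$, then $r\le\min\{t,l-t\}$ along it. Its cone $u$ therefore satisfies
$$|\omega(u)|\le\int_0^{l/2}\tan t\,dt=-\log\cos\frac l2\le\log2<\frac\pi3.\qquad∎$$

*Proof of Lemma 3.* By (V), the cyclically oriented sides of the triangle are $av_1$, $bv_2$ and $cv_3$, where the $v_i$ are pairwise independent lattice vectors and
$$av_1+bv_2+cv_3=0.$$
The vertices belong to $\mathcal D(T_{a,b,c})$. It thus suffices to show that each nonzero integral class $\theta$ has absolute value at least $c/3$ on some side.

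If $\theta(v_3)\ne0$, then $|\theta(cv_3)|\ge c$.

If $\theta(v_3)=0$, then $\theta(v_1)\ne0$ and $a\theta(v_1)=-b\theta(v_2)$. As $a$ and $b$ are coprime, $b$ divides $\theta(v_1)$, so $|\theta(av_1)|\ge ab$. The Markov equation gives $c^2<3abc$, that is, $ab>c/3$. ∎

## IV. Degenerating sequences

We finish by showing that tori of bounded distortion can develop a thin neck. For $s\in(0,1]$, let $C_s=\{\zeta\in\mathbb C\mid|\zeta-1|=1+s\}$, and set
$$L_s=\{(z_1,z_2)\in\mathbb C^2\mid |z_1|=|z_2|,\ z_1z_2\in C_s\}.$$
These are the standard Lagrangian tori of Clifford type (see [Au07]). As $s\to0$, they converge to an immersed sphere.

**Proposition 2.** *For all $s\in(0,1]$, we have $\delta(L_s)\le30\pi$. On the other hand, $L_s$ contains a noncontractible loop of length $2\pi\sqrt{2s}$.*

*Proof.* The fiber of $L_s\to C_s$ through a point $z$ over $\zeta$ is a round circle of radius $|z|=\sqrt{2|\zeta|}$. The fiber over $-s$, which we call the waist, is the required loop.

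A path $\zeta(t)$ in $C_s$ lifts to $z(t)=z(0)\sqrt{\zeta(t)/\zeta(0)}$, with speed $|\dot\zeta|/|z|$. If $\zeta$ is at distance $\tau$ from $-s$ along $C_s$, then $|\zeta|\ge s$, and so $|\zeta|\ge\frac12|\zeta+s|\ge\tau/\pi$. A point $z$ over $\zeta$ is therefore joined to the waist by a path of length at most
$$\int_0^\tau\frac{dt}{\sqrt{2t/\pi}}=\sqrt{2\pi\tau}\le\pi|z|.$$

Let $x,y\in L_s$ with $|y|\le|x|$. Passing through the waist gives $d_{L_s}(x,y)\le3\pi|x|$. This settles the case $|x-y|\ge|x|/10$.

Suppose now that $|x-y|<|x|/10$, and let $\zeta,\zeta'$ be the images of $x,y$ in $C_s$. Then
$$|\zeta-\zeta'|\le|x|\,|x-y|\le|\zeta|/5.$$
The shorter arc between them has length at most $\frac\pi2|\zeta-\zeta'|$, so it stays at distance at least $|\zeta|/2$ from the origin. Its lift starting at $x$ has length at most $\frac{\pi}{\sqrt2}|x-y|$ and ends on the fiber of $y$. Following that fiber to $y$ gives
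$$d_{L_s}(x,y)\le\Big(\frac\pi{\sqrt2}+\frac\pi2\Big(1+\frac\pi{\sqrt2}\Big)\Big)|x-y|\le8|x-y|.\qquad∎$$

By Fenchel's theorem, applied to a shortest noncontractible loop, the second fundamental form of $L_s$ has norm at least $1/\sqrt{2s}$ somewhere. Finiteness theorems that assume bounded curvature thus do not cover tori of bounded distortion.

*Remark 3.* If the class of $\Theta:L_s\to\mathbb R/\mathbb Z$ is nonzero on the waist, then $\operatorname{gap}(\Theta)\le2\sqrt{2s}$. For small $s$, Theorem 1 is therefore useful only for the multiples of a single class. This is why Theorem 2 bounds the lattice width of $\mathcal D(L)$ rather than its size. In higher dimensions, independent short loops need not meet, and they can generate a proper subgroup of finite index without forcing a short basis. Ruling this out, or working around it, is what an extension of Theorem B to $\delta$ would require of our method.
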